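# Homogeneous CR-manifolds: A Runge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a real form of a complex Lie group $L$, and assume that $G$ has no simple quotient of Hermitian type. We study $G$-orbits $M$ that are minimal as CR-manifolds and lie in an algebraic or Stein homogeneous space $Z$ of $L$. Under a normalization of fundamental groups, the global continuous CR-functions on $M$ separate exactly the same points as the holomorphic functions on $Z$. For real algebraic $G$ and algebraic $Z$ it follows that $M$ embeds in some $\mathbb C^m$ if and only if $Z$ is quasi-affine, and then $M$ is an orbit of a linear representation. These results come from a Runge theorem for arbitrary $G$-invariant domains. The condition on $G$ cannot be weakened.

## 1. Introduction

A homogeneous CR-manifold has many local CR-functions, but it may have very few global ones. For a compact group the Peter–Weyl theorem decides which points they separate. It replaces CR-functions by matrix coefficients, and these extend to the complexified group; compare [2], [4], [19] for results based on this principle. For noncompact groups there is no such expansion, and answers are known only for special classes. Fels and Kaup [12] determine the non-separable sets for several manifolds locally equivalent to the tube over the future light cone. They show in particular that the CR-functions on the universal covering of this tube do not distinguish its sheets. Wolf [28] and Altomani [1] treat orbits in flag manifolds. For invariant domains, schlichtness of envelopes of holomorphy is studied in [8], [7], [15], and Gimperlein and Krötz [16] have recently proved that the crown of a Riemannian symmetric space is a Runge domain.

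In this paper we show that the conclusion of the compact theory survives for all groups without Hermitian simple quotients. There is no restriction on the dimension, the codimension or the Levi form. The main result (Theorem 6.5) reads as follows for orbits.

*Let $G$ be such a real form of the simply connected complex group $L$, and let $Z=L/Q$ be Stein or algebraic. Let $M\subset Z$ be a $G$-orbit that is minimal as a CR-manifold and for which $\pi_1(M)\to\pi_1(Z)$ is onto. Then two points of $M$ are separated by continuous CR-functions if and only if they are separated by holomorphic functions on $Z$, and in the algebraic case by regular functions. If $Z$ is Stein or $\mathbb C[Z]$ is finitely generated, every continuous CR-function on $M$ is the boundary value of a locally uniform limit of such functions.*

The sections have the following content.

Section 2 fixes notation and gives the form of the Kiselman–Loeb minimum principle that we need.

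Section 3 is preparatory. It decomposes an invariant Stein Riemann domain over $L$ along a chain of normal subgroups.

Section 4 contains the main new argument. For each step of the chain we construct plurisubharmonic functions on the larger domain that detect the smaller one.

Section 5 supplies a Liouville property of algebraic homogeneous spaces without nonconstant regular functions.

In Section 6 we prove the Runge theorem for invariant domains (Theorem 6.3), the result stated above, and the embedding criterion (Corollary 6.6).

In Section 7 we show that the hypothesis on $G$ is sharp. We also give a version for Hermitian groups, which contains the Runge property of the crown as a special case.

## 2. Preliminaries

Throughout, $L$ is a simply connected complex Lie group with unit $e$ and Lie algebra $\mathfrak l=\mathfrak g\oplus i\mathfrak g$. The corresponding conjugation of $L$ is $\sigma$, and $G\subset L$ is the connected subgroup with Lie algebra $\mathfrak g$. Then $G$ is closed and $L$ is Stein. We call $G$ *non-Hermitian* if $\mathfrak g$ has no simple quotient whose maximal compact subalgebra has nonzero center. Examples are all solvable groups, all compact groups, and $\mathrm{SL}(n,\mathbb R)$ for $n\ge3$. The word *invariant* refers to left translations by $G$ unless we say otherwise.

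A connected $\sigma$-stable normal subgroup $N\subset L$ is called *elementary* if it is abelian, or if $N_{\mathbb R}:=N\cap G$ is compact semisimple. Then $(k,v)\mapsto k\exp(iv)$ is a diffeomorphism $N_{\mathbb R}\times\mathfrak n_{\mathbb R}\to N$. There is an $N_{\mathbb R}$-invariant strictly plurisubharmonic (psh) function $\theta_N\ge0$ on $N$ that is proper modulo $N_{\mathbb R}$ and vanishes exactly on $N_{\mathbb R}$. Take $|\mathrm{Im}\,w|^2$ in the abelian case, and $\mathrm{tr}(h^*h)-\mathrm{tr}(1)$ in a faithful representation unitary on $N_{\mathbb R}$ in the other case.

An open set in a complex manifold is *pseudoconvex* if it is locally Stein. This property passes to components, increasing unions, interiors of intersections and sublevel sets of psh functions. By [10], a Riemann domain over a Stein manifold is Stein if it is locally Stein, or if it satisfies the continuity principle for discs.

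**Riemann domains.** Fix a Hermitian norm on $\mathfrak l$ such that $\exp$ is an open embedding on the ball of radius $2$, and put $B_r:=\exp\{|\xi|<r\}$. Let $p:X\to L$ be a connected Riemann domain. Denote by $\delta(x)$ the largest $r\le1$ for which $p$ has a section over $p(x)B_r$ through $x$, and write $xb$, $b\in B_r$, for the points of this section. The function $u:=-\log\delta$ is continuous. It is psh if $X$ is Stein, being a supremum of negative logarithms of Hartogs radii. Conversely, the continuity principle gives:

(2.1) *$X$ is Stein if it carries a psh function on whose sublevel sets $u$ is bounded.*

A *$G$-domain* is a connected Stein Riemann domain over $L$ to which the left action of $G$ lifts. For $v\in\mathfrak g$ and $x\in X$ let $t\mapsto\exp(itv)x$ be the maximal lift of $t\mapsto\exp(itv)p(x)$ through $x$. We call it a *geodesic* and denote the upper end of its interval of definition by $\tau_v(x)\in(0,\infty]$. By [14, Proposition 2.1], $\tau_v$ is plurisuperharmonic or identically $\infty$.

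An invariant psh function is subharmonic in $\zeta$ along $\exp(\zeta v)x$ and does not depend on $\mathrm{Re}\,\zeta$. Hence it is convex along geodesics. It is strictly convex if it is strictly psh and $v\ne0$. An invariant set is *geodesically connected* if any two of its points are related by $x'=g\exp(iv)x$, where $g\in G$ and the geodesic segment $0\le t\le1$ lies in the set.

**2.2 Lemma.** *Let $\gamma_n:[0,1]\to X$ be paths on which $u$ is uniformly bounded. If $\gamma_n(0)$ converges and $p\circ\gamma_n$ converges uniformly, then $\gamma_n$ converges uniformly to a path in $X$.*

*Proof.* Write the limit of the projections as $p(\gamma_n(t))b_n(t)$ with $b_n\to e$ uniformly. For large $n$, the path $\gamma_n(t)b_n(t)$ is the lift of this limit that starts at $\lim\gamma_n(0)$. □

By convexity, for geodesic segments it is enough to bound $u$ at the endpoints. The next lemma is a variant of the minimum principles in [21], [22].

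**2.3 Lemma.** *Let $N$ be elementary or $N=L$, and let $B\subset\mathbb C^m$ be a ball. Let $D\subset N\times B$ be an $N_{\mathbb R}$-invariant open set whose fibers over $B$ are nonempty and geodesically connected. Assume:*

$(*)$ *For every point of $D$ there is an invariant continuous psh function on $D$ that is strictly psh near this point.*

*Let $U$ be an invariant continuous psh function on $D$ whose sublevel sets are compact modulo $N_{\mathbb R}$ over compact subsets of $B$. Then $V(b):=\min_hU(h,b)$ is continuous and psh.*

*Proof.* Continuity follows from the compactness assumption. Fix a ball $B'\Subset B$ and $c>\sup_{B'}V+1$. Over $B'$ the set $\{U<c\}$ has geodesically connected fibers. Add to $U$ a small multiple of a finite sum of functions from $(*)$, and convolve with right translations of $N$ and translations of $\mathbb C^m$. This approximates $U$, uniformly on the closure of that set, by smooth invariant strictly psh functions. So we may assume that $U$ itself is such a function.

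By strict convexity, the minimum in each fiber is attained on a single orbit and is nondegenerate transversally to it. Hence $V$ is smooth, and the minimum points form a submanifold $\Sigma$ of real codimension $\dim_{\mathbb C}N$. A holomorphic tangent space $H$ of $\Sigma$ has dimension at least $m$. It projects injectively to $\mathbb C^m$, since the orbits are totally real. The function $U-V\ge0$ vanishes on $\Sigma$, so its Hessian vanishes on $H$. The Levi form of $V$ is therefore the restriction of that of $U$ to $H\cong\mathbb C^m$. □

## 3. Invariant Riemann domains

In this section we reduce a $G$-domain to steps along elementary subgroups and at most one further step along a noncompact semisimple group. Schlichtness is obtained on the way. For products of compact and nilpotent groups it is known from [8], [7].

**3.1 Lemma.** *Let $X$ be a $G$-domain and let $N$ be elementary. Call the components of the fibers of $X\to L/N$ leaves. Then $p$ is injective on each leaf, each leaf is geodesically connected with respect to $N_{\mathbb R}$, and the space $X^\flat$ of leaves is a $G/N_{\mathbb R}$-domain over $L/N$.*

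*Proof.* Write $x\sim x'$ if $x'=k\exp(iv)x$ with $k\in N_{\mathbb R}$, $v\in\mathfrak n_{\mathbb R}$ and $\tau_v(x)>1$. The pair $(k,v)$ is determined by $p(x')p(x)^{-1}\in N$ and depends continuously on it. Lemma 2.2 therefore shows that $\sim$ is closed in $X\times X$. The points $x'$ with $x\sim x'$ also form an open subset of the leaf of $x$, so they fill this leaf. This proves the first two assertions and shows that $X^\flat$ is a Hausdorff Riemann domain.

Over a small coordinate ball $B\subset X^\flat$, a local section of $L\to L/N$ identifies $X$ with an open set $D\subset N\times B$. The sublevel sets of $u+\varepsilon\theta_N$ are compact modulo $N_{\mathbb R}$ over compact subsets of $B$. Indeed, $\theta_N$ bounds the first coordinate, and a bound for $u$ keeps limit points inside $D$. Apply Lemma 2.3 and let $\varepsilon$ decrease to $0$. It follows that the infimum $u^\flat$ of $u$ along the leaves is psh. The boundary distance of $X^\flat$ is bounded below on the sublevel sets of $u^\flat$, so $X^\flat$ is Stein by (2.1). □

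**The cone of a domain.** Put $C(X):=\{v\in\mathfrak g:\tau_v\equiv\infty\}$. For $v\in C(X)$ it is enough that $\tau_v=\infty$ on a nonempty open set. Right translation of $X$ does not change $C(X)$.

**3.2 Lemma.** (i) *$C(X)$ is a closed convex $\mathrm{Ad}(G)$-invariant cone. It is an ideal if $G$ is semisimple and non-Hermitian.*

(ii) *Suppose $\tau_v(x)>1$ for some $x$, and $[v,w]=\lambda w$ with $w\in\mathfrak g$ and $\lambda$ real, $|\lambda|\ge\pi$. Then $w\in C(X)$.*

*Proof.* (i) Invariance is clear. For $v\in C(X)$ and $t\ge0$, the map $\exp(itv)$ commutes with local right translations and hence does not increase $u$. Lemma 2.2 now gives closedness and, with Trotter's product formula, convexity.

In the semisimple case $C(X)$ is the sum of the ideal $C(X)\cap-C(X)$ and a pointed invariant cone in the complementary ideal. If this pointed cone is nonzero, averaging over a maximal compact subgroup gives a nonzero fixed vector in it. Such a vector exists only in the presence of a Hermitian factor; compare [27].

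(ii) For $x'$ near $x$ put $T(t):=\tau_w(\exp(itv)x')>0$, defined on an interval of length greater than $1$. Then
$$\tau_w(\exp((s+it)v)x')=e^{\lambda s}T(t).$$
Unless $T\equiv\infty$, this function is superharmonic, that is, $T''+\lambda^2T\le0$. By Sturm comparison this is impossible for a positive function on an interval longer than $\pi/|\lambda|$. Hence $\tau_w=\infty$ near $x$. □

**3.3 Lemma.** *Let $G$ be semisimple and $C(X)=0$. Then $p$ is injective, $X$ is geodesically connected, and the sets $\{u\le c\}$ are compact modulo $G$.*

*Proof.* Fix $x\in X$. On the open set $O:=\{v:\tau_v(x)>1\}$ consider
$$\eta:O\to G\backslash X,\qquad v\mapsto G\exp(iv)x.$$
The sets $\{u\circ\eta\le c\}$ are closed in $\mathfrak g$ by Lemma 2.2. They are also bounded. Otherwise a limit $v$ of normalized vectors would give a ray $\exp(itv)x$, $t\ge0$, on which $u$ is bounded. Then $\tau_v=\infty$ near $x$, contrary to $C(X)=0$. So $\eta$ is proper.

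Up to isomorphisms, the differential of $\eta$ at $v$ is $\sin(\mathrm{ad}\,v)/\mathrm{ad}\,v$. It is invertible, because by 3.2(ii) $\mathrm{ad}\,v$ has no eigenvalue in $\pi\mathbb Z\setminus\{0\}$. Therefore $\eta$ is onto, which proves the last two assertions.

Finally, let $g\exp(iv)x$ lie over $p(x)$. Then $\exp(iv)\in G$, so $\exp(2iv)=e$. Thus $\mathrm{ad}\,v$ is diagonalizable with eigenvalues in $\pi\mathbb Z$. This forces $v=0$ and then $g=e$. □

**3.4 Proposition.** *Let $G$ be non-Hermitian. Then every $G$-domain $X$ is schlicht. There is a chain $\{e\}=N_0\subset\dots\subset N_s=L$ of connected $\sigma$-stable normal subgroups such that the image $X_j\subset L/N_j$ of $X$ is Stein, and for each $j<s$ one of the following holds with $N:=N_{j+1}/N_j$.*

(a) *$N$ is elementary, and the sets $X_j\cap Nx$ are connected.*

(b) *$NX_j=X_j$.*

(c) *$j=s-1$, the real form of $N$ is semisimple without compact factors, and $C(X_j)=0$.*

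*Proof.* We use induction on $\dim L$. If $L$ has a nontrivial elementary subgroup, apply Lemma 3.1 and the induction hypothesis for $X^\flat$. Otherwise $G$ is semisimple without compact factors, and $C(X)$ is an ideal. If it is zero, use Lemma 3.3. If not, it determines a splitting $L=N\times L'$. The vector fields generating $N$ are complete on $X$, so $N$ acts on $X$ by [24]. Then $X\cong N\times p^{-1}(L')$, and the induction hypothesis applies to the second factor. □

## 4. Plurisubharmonic separation

In this section we treat a single step of type (a) or (c). We introduce an auxiliary group variable $h$ and minimize over it. In case (c) there is no function that keeps $h$ near $G$. We produce one from the right action of $G$ on $h$, using that conjugacy classes of $G$ are unbounded.

**4.1 Proposition.** *Let $X\subset L$ be a $G$-domain and assume one of the following.*

(a) *$N$ is elementary, and the sets $X\cap Nx$ are connected.*

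(c) *$N=L$, the group $G$ is semisimple and non-Hermitian without compact factors, and $C(X)=0$.*

*For $0<r\le1$ put $X^r:=\{x:B_rx\subset X\}$. Then there is a continuous psh function $V$ on $NX$ with*
$$V=0\ \text{ on }X^r,\qquad V\ge\tfrac12\ \text{ on }NX\setminus X,$$
*which is right invariant under $Q_X:=\{q\in L:Xq=X\}$.*

*Proof.* The set $E:=\{(h,x)\in N\times L:hx\in X\}$ is Stein. Its fibers over $NX$ are nonempty and, by 3.1 or 3.3, geodesically connected. Put
$$d(h,x):=\sup\{\rho\le1:hB_\rho x\subset X\},\qquad U_0:=\max\bigl(0,\log_2(r/d)\bigr).$$
Then $U_0$ is continuous and psh on $E$. It is invariant under $(h,x)\mapsto(gh,xq)$ for $g\in N_{\mathbb R}$ and $q\in Q_X$, and it vanishes on $N_{\mathbb R}\times X^r$.

It suffices to find a continuous psh function $U\ge U_0$ with the same invariance and vanishing, which satisfies the hypotheses of Lemma 2.3 and has $h\in N_{\mathbb R}B_{r/2}$ wherever $U(h,x)<\frac12$. Indeed, put $V:=\min_hU$. If $V(x)<\frac12$, there is $b\in B_{r/2}$ with $bB_{r/2}x\subset X$, and so $x\in X$.

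In case (a) the function $U:=\max(U_0,\theta_N/\varepsilon)$ has these properties for small $\varepsilon$. From now on we assume (c).

*Step 1.* Let $\mathcal U$ be the set of continuous psh functions $U\ge0$ on $E$ that have the above invariance, vanish on $G\times X^r$, and are bounded on each set $\{U_0\le c\}$. It is closed under maxima and positive multiples. We claim:

(4.2) *For every $g\in G$ there is $U\in\mathcal U$ such that $U(h,x)<1$ implies $hgB_{r/2}x\subset X$.*

For $g=e$ take $U_0$. Suppose that $U$ works for $g'$, and let $g\in G$ satisfy $gB_{r/16}\subset B_{r/8}$. If $U_0(h,x)<3$, then $(hg,x)\in E$ and $U_0(hg,x)\le4$. Choose $0<\varepsilon\le1$ with $\varepsilon U\le1$ on $\{U_0\le4\}$, and define
$$U'(h,x):=\begin{cases}\max\bigl(U_0(h,x),\,\varepsilon U(hg,x)\bigr)&\text{if }U_0(h,x)<3,\\ U_0(h,x)&\text{if }U_0(h,x)>2.\end{cases}$$
The two definitions agree on the overlap. Since right translation of $h$ by $g$ preserves $G\times X^r$, we have $U'\in\mathcal U$. If $U'(h,x)<\varepsilon$, then $U(hg,x)<1$. So $U'/\varepsilon$ works for $gg'$. The admitted elements $g$ form a neighborhood of $e$ in the connected group $G$, and (4.2) follows.

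*Step 2.* For small $\varepsilon>0$ the map $(g,v)\mapsto g\exp(iv)$ is an open embedding on $G\times\{|v|<2\varepsilon\}$, and $\theta(g\exp(iv)):=|v|^2$ is strictly psh on its image. Take $\varepsilon<r/2$ so small that also $\mathrm{Ad}\exp(2iv)\ne1$ for $|v|=\varepsilon$. Put $T:=\{\theta<\varepsilon^2\}\subset GB_{r/2}$. We claim:

(4.3) *There is a finite set $F\subset G$ such that $hFB_{r/2}x\subset X$ holds for no $h\in\partial T$ and no $x\in L$.*

Otherwise choose increasing finite sets $F_n$ with dense union. There are $x_n\in L$ and $v_n\to v$, $|v|=\varepsilon$, with
$$\exp(iv_n)F_nB_{r/2}\subset X_n:=Xx_n^{-1}.$$
The invariant pseudoconvex set $\bigcup_m\mathrm{int}\bigcap_{n\ge m}X_n$ contains $\exp(iv)GB_{r/2}$. Let $X_\infty$ be the component containing this set. It is a $G$-domain, and each of its compact subsets lies in $X_n$ for large $n$.

We have $C(X_\infty)=0$. If not, this ideal contains an element $w$ such that $\mathrm{ad}\,w$ has the eigenvalue $\pi$. A segment $\exp(itw)y$, $0\le t\le2$, lies in $X_\infty$ and hence in some $X_n$. Then 3.2(ii) contradicts $C(X_n)=C(X)=0$.

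By Lemma 3.3 for $X_\infty$, the set $\exp(iv)G$ is relatively compact modulo left translations by $G$. Applying the invariant map $h\mapsto\sigma(h)^{-1}h$, we see that
$$\{g^{-1}\exp(2iv)g:g\in G\}$$
is relatively compact. The group $G$ is generated by unipotent one-parameter groups. Along these the adjoint image of such conjugates is polynomial, hence constant. So $\mathrm{Ad}\exp(2iv)$ commutes with $\mathrm{Ad}\,G$ and equals $1$. This contradicts the choice of $\varepsilon$ and proves (4.3).

*Step 3.* Let $U_F$ be the maximum of $U_0$ and of functions from (4.2) for the elements $g\in F$. By (4.3), $U_F(h,x)\ge1$ for $h\in\partial T$. Therefore
$$U(h,x):=\begin{cases}U_F(h,x)&\text{if }h\in T,\\ \max\bigl(U_F(h,x),\tfrac12\bigr)&\text{if }h\notin T\end{cases}$$
is continuous and psh. It has the required invariance and vanishing, and $U<\frac12$ implies $h\in GB_{r/2}$. For $x$ in a compact set, a bound for $U_0(h,x)$ gives a bound for $u(hx)$. So the compactness hypothesis of Lemma 2.3 follows from Lemma 3.3.

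It remains to check $(*)$. Given $x_0\in X$, carry out the construction for an $r$ with $x_0\in X^r$. On $Xx_0^{-1}$ the function $U(\cdot,x_0)$ vanishes on $G$ and is at least $1$ on $\partial T$. Inside $T$ replace it by its maximum with $\frac14+\kappa\theta$, where $0<\kappa\varepsilon^2<\frac14$. After right translation by $x_0$ we obtain an invariant continuous psh function $\varphi$ on $X$ that is strictly psh near $x_0$. In local coordinates for $x$, the function $\varphi(hx)+|x|^2$ is strictly psh near all points with $hx=x_0$. □

## 5. Spaces without regular functions

This auxiliary section is independent of $G$. A complex manifold $S$ is called *concave* here if it has a compact subset $S_0$ that lies in no pseudoconvex open set other than $S$. Then every psh function $\varphi$ on $S$ is constant, since $\{\varphi<c\}=S$ for all $c>\max_{S_0}\varphi$.

**5.1 Proposition.** *Let $J$ be a connected linear algebraic group and $Q\subset J$ an algebraic subgroup. If $S:=J/Q$ has only constant regular functions, then $S$ is concave.*

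*Proof.* The affine group $J/[J,J]Q$ is trivial, so $[J,J]$ is transitive on $S$. Repeating this, we may assume that $J$ is perfect. Passing to finite coverings, we may also assume that $J$ is simply connected and $Q$ is connected. Let $K\subset J$ be a maximal compact subgroup. We use induction on the dimension of the unipotent radical $N$ of $J$.

*The case $N=\{e\}$.* Let $\mathcal P$ be the set of smooth right $Q$-invariant psh functions on $J$. As in [20], consider the subspace $\mathfrak a\subset\mathfrak j$ on which all their Levi forms at $e$ vanish. The set $\mathcal P$ is stable under left translations and under $\varphi\mapsto e^\varphi$. Hence all $\varphi\in\mathcal P$ are right invariant under $\exp(\mathbb C\xi)$ for $\xi\in\mathfrak a$.

By a theorem of Berteloot and Oeljeklaus [5], a psh function on a semisimple complex group that is right invariant under a discrete subgroup is invariant under its Zariski closure. For $\xi\neq0$ and generic $\zeta$, the cyclic group generated by $\exp(\zeta\xi)$ is discrete and has the same Zariski closure as $\exp(\mathbb C\xi)$. These closures generate a connected algebraic group $I\supset Q$ with Lie algebra $\mathfrak a$, and a suitable series in $\mathcal P$ gives a strictly psh function on $J/I$.

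Suppose $I\ne J$. The anticanonical bundle of $J/I$ is globally generated, hence semipositive. Apply the $L^2$-existence theorem [9, Chapter VIII] to forms of top holomorphic degree with values in this bundle, on an affine Zariski open subset. It yields a holomorphic function that separates two given points and is locally square integrable on $J/I$. This function extends to $J/I$. By the Peter–Weyl theorem $J/I$ then has a nonconstant regular function, which is impossible. So $\mathcal P$ consists of constants, and by convolution all psh functions on $S$ are constant.

Now let $P\Subset S$ be a $K$-invariant domain and $\omega\supset\overline P$ a pseudoconvex open set. The component of $\mathrm{int}\bigcap_{k\in K}k\omega$ containing $P$ has as preimage a $K$-domain $X\subset J$. If $X\ne J$, then Proposition 4.1(a), for the elementary group $J$ with real form $K$, gives a nonconstant psh function on $S$. Hence $\omega=S$.

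*The case $N\ne\{e\}$.* The center $A$ of $N$ is a vector group, on which we fix a Hermitian norm. By induction $J/QA$ is concave. So there is a domain $P\Subset S$ with the following property:

(5.2) *$S$ is the only $A$-invariant pseudoconvex open set containing $P$.*

In particular, $A$-invariant psh functions on $S$ are constant. Assume that $S$ is not concave. Then there are pseudoconvex open sets $\omega_n\ne S$ for which
$$r_n:=\sup\{r:a\overline P\subset\omega_n\text{ for all }|a|\le r\}$$
tends to infinity. Each $r_n$ is finite, by (5.2) applied to $\mathrm{int}\bigcap_aa\omega_n$. Choose $|a_n|=r_n$ and $z_n\in\overline P$ with $a_nz_n\notin\omega_n$. We may assume $z_n\to z_0$ and $a_n/r_n\to\nu$. Put $\lambda:=\mathrm{Re}\langle\cdot,\nu\rangle$ and
$$\omega:=\bigcup_m\mathrm{int}\bigcap_{n\ge m}a_n^{-1}\omega_n,\qquad\omega^*:=\mathrm{int}\bigcap_{\lambda(a)\le0}a^{-1}\omega.$$
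The set $\omega^*$ is pseudoconvex, misses $z_0$, and contains $aP$ whenever $\lambda(a)<0$.

The pseudoconvex set $\{(\zeta,z)\in\mathbb C\times S:(-\zeta\nu)z\in\omega^*\}$ has the form $\{\mathrm{Re}\,\zeta>\psi(z)\}$. By Kiselman's theorem [21], its projection $A\omega^*$ is pseudoconvex, and $\psi$ is psh or $-\infty$ on each component of the projection. By (5.2) we have $A\omega^*=S$. Since $\psi(z_0)\ge0$, we have found a psh function on $S$ with
$$\psi(az)=\psi(z)+\lambda(a)\qquad(a\in A).\tag{5.3}$$

Let $\Psi$ be the convex set of psh solutions of (5.3) with mean value $0$ on $P$. We show that it is compact in $L^1_{\rm loc}$. Suppose $\psi_n\in\Psi$ and $m_n:=\max_{\overline P}\psi_n\to\infty$. The open set on which the functions $\psi_n/m_n$ are locally uniformly bounded above is pseudoconvex and $A$-invariant, so it equals $S$. A subsequence converges in $L^1_{\rm loc}$ to an $A$-invariant psh function, hence to $0$. This contradicts Hartogs' lemma. So $\Psi$ is bounded above on $P$, and by the same argument it is locally uniformly bounded above on $S$. Compactness follows.

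The nilpotent group $N$ acts affinely on $\Psi$, by translation and subtraction of the mean value. It has a fixed point $\psi$ by the Markov–Kakutani theorem. Thus $\psi(nz)=\psi(z)+\chi(n)$ for a real additive character $\chi$ of $N$. Since $J$ is perfect, the $K$-average of $\chi$ vanishes. So $\int_K\psi(kz)\,dk$ is $N$-invariant and hence constant. Therefore $\psi$ is pluriharmonic, and $\psi=\mathrm{Re}\,f$ with $f$ holomorphic on the simply connected manifold $S$.

The holomorphic functions $f'$ for which $f'(nz)-f'(z)$ is independent of $z$ for all $n\in N$ form a $J$-module. It contains $f$, and it has finite dimension because its $N$-invariant elements are constant. Holomorphic representations of perfect algebraic groups are rational. So $f$ is regular and nonconstant, a contradiction. □

## 6. Global CR-functions

From now on let $Z=L/Q$, with $Q$ a closed complex subgroup and base point $o$. In this section $G$ is non-Hermitian and $Z$ is Stein or algebraic. *Algebraic* means that $Z=L_a/Q_a$ for linear algebraic groups $Q_a\subset L_a$, where $L$ acts through a surjective holomorphic homomorphism $L\to L_a$.

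In the algebraic case let $J\supset Q$ be the group of all right translations of $L$ that fix every function in $\mathbb C[Z]$. It is the preimage of the observable hull of $Q_a$. We use the following facts from [18, §§1–4]:

- $Z':=L/J$ is quasi-affine, and $\mathbb C[Z']=\mathbb C[Z]$.
- $J/Q$ has only constant regular functions. In particular it is connected.
- If $\mathbb C[Z]$ is finitely generated, $Z'$ is open in the normal affine variety $W:=\mathrm{Spec}\,\mathbb C[Z]$, with complement of codimension at least $2$.

In the Stein case put $J:=Q$ and $W:=Z':=Z$. We say that $Z$ is *of finite type* if $W$ is defined. This covers all affine, projective and spherical homogeneous varieties. By *global functions* we mean holomorphic functions on $Z$ in the Stein case and regular functions in the algebraic case. They separate exactly the fibers of $Z\to Z'$.

**6.1 Proposition.** *Let $X\subset L$ be a $G$-domain with $XQ=X$. Then $XJ=X$, and every holomorphic function on $X/Q$ descends to $X/J$. If $Z$ is of finite type, the global functions are dense in $\mathcal O(X/Q)$.*

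*Proof.* Take the chain from Proposition 3.4. Apply Proposition 4.1 in $L/N_j$ and pull back to $L$. For every compact $Y\subset N_jX$ this gives a psh function $V$ on $N_{j+1}X$ that vanishes on $Y$ and is at least $\frac12$ outside $N_jX$. It is right invariant under every element that preserves $X$. In case (b) we take $V=0$.

Suppose that $N_{j+1}X$ is right $J$-invariant, which is true for $j+1=s$. Let $x\in N_jX$ and take $Y=\{x\}$. By Proposition 5.1, $V$ is constant on $xJ/Q$. Hence $xJ\subset N_jX$. Descending induction gives $XJ=X$. By 5.1 again, holomorphic functions on $X/Q$ are constant on the fibers over $X/J$.

Now let $Z$ be of finite type. Put $\Omega_j:=N_jX/J\subset Z'$ and fix a compact set $Y\subset\Omega_0$. We construct open sets $W=O_s\supset\dots\supset O_0\supset Y$ that are Stein and Runge in $W$ and satisfy $O_j\cap Z'\subset\Omega_j$.

Given $O_{j+1}$, choose a psh function $V$ on $\Omega_{j+1}$ with $V=0$ on $Y$ and $V\ge\frac12$ outside $\Omega_j$. Psh functions on normal spaces extend across analytic sets of codimension at least $2$ by [17]. So $V$ extends from $O_{j+1}\cap Z'$ to $O_{j+1}$. A sublevel set of a psh function on a Stein space is Stein and Runge, by [23] and the regularization theorem in [13]. Put $O_j:=\{V<\frac12\}\subset O_{j+1}$.

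A holomorphic function on $\Omega_0$ extends from $O_0\cap Z'$ to $O_0$ by normality. Hence it is a uniform limit on $Y$ of holomorphic functions on $W$. In the algebraic case these in turn are limits of regular functions. □

**Domains of existence.** Let $X_0\subset L$ be an invariant domain and $\mathcal A\subset\mathcal O(X_0)$ an invariant family. The maximal Riemann domain $X$ to which all members of $\mathcal A$ continue simultaneously is Stein, by the Cartan–Thullen theorem and [10]. The action of $G$ lifts to $X$ by maximality, and it is continuous by path lifting. So $X$ is a $G$-domain, and it is schlicht by 3.4. Maximality also gives:

(6.2) *Let $q\in L$. If $f(xq)=f(x)$ holds for all $f\in\mathcal A$ and all $x$ in a nonempty open subset of $X\cap Xq^{-1}$, then $Xq=X$ and the identity holds on all of $X$.*

**6.3 Theorem.** *Let $\Omega\subset Z$ be a $G$-invariant domain such that $\pi_1(\Omega)\to\pi_1(Z)$ is onto. Then the holomorphic functions on $\Omega$ separate the same points as the global functions. If $Z$ is of finite type, the global functions are dense in $\mathcal O(\Omega)$. In particular, every invariant Stein domain in $L$ is a Runge domain.*

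*Proof.* The preimage $X_0\subset L$ of $\Omega$ is connected. By (6.2) the domain of existence $X$ of $\mathcal O(\Omega)$ satisfies $XQ=X$, and the continued functions are $Q$-invariant. Apply Proposition 6.1. □

**CR-manifolds over $Z$.** Let $H$ be an open subgroup of $G\cap Q$. Then $M:=G/H$ covers the generic orbit $Go\subset Z$ and inherits its CR-structure. It is *minimal* in the sense of Tumanov if and only if $\mathfrak q+\sigma\mathfrak q$ generates $\mathfrak l$, see [11]. We call $Z$ *adapted* to $M$ if $\pi_1(M)\to\pi_1(Z)$ is onto, that is, if $Q=Q^0H$.

Let $\mathcal C(\mathfrak q)$ be the space of continuous functions on $G$ that are annihilated, as distributions, by the left invariant complex vector fields from $\mathfrak q$. The continuous CR-functions on $M$ are the right $H$-invariant members of $\mathcal C(\mathfrak q)$.

A *wedge* is a set $\{g\exp(iv):g\in G,\ v\in\Gamma,\ |v|<\varepsilon\}$, where $\Gamma\subset\mathfrak g$ is a nonempty open convex cone and $\varepsilon$ is small. A continuous function on $G$ *extends* to a wedge if it is the continuous boundary value of a holomorphic function there. Such an extension is unique. The right translate of a wedge by an element of $G$ contains a wedge.

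**6.4 Lemma.** *Let $M$ be minimal.*

(i) *There is a wedge $X_0$ to which all $f\in\mathcal C(\mathfrak q)$ extend. The extensions $\hat f$ are annihilated by $\mathfrak q$.*

(ii) *Let $X\supset X_0$ be the domain of existence of the extensions of an invariant family $\mathcal A\subset\mathcal C(\mathfrak q)$. If all $f\in\mathcal A$ extend to a second wedge, then this wedge lies in $X$, and the extension to it is $\hat f$.*

*Proof.* (i) On a fixed neighborhood of $e$, the members of $\mathcal C(\mathfrak q)$ are pull-backs of CR-functions on a fixed neighborhood of $o$ in the orbit. By Tumanov's theorem ([26], [3, Chapter VIII]) all these extend to one local wedge in $Z$ with edge in the orbit. Its preimage in $L$ contains the points $g\exp(iv)$ for $g$ near $e$ and small $v$ in an open cone. Left translates of these local extensions fit together by uniqueness.

(ii) Choose one vector in each of the two cones. The edge-of-the-wedge theorem for oblique wedges [25] applies along the real-analytic totally real manifold $G$. It gives a third wedge, whose cone contains both vectors, to which all $f\in\mathcal A$ extend. This provides a simultaneous continuation from the first wedge to the second. □

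**6.5 Theorem.** *Let $G$ be non-Hermitian and let $M=G/H$ be minimal. Let $Z$ be Stein or algebraic, and adapted to $M$. Then there are an invariant pseudoconvex domain $\Omega_M\subset Z$ and a vector $v\in\mathfrak g$ with the following properties.*

(i) *For every continuous CR-function $f$ on $M$ there is $\hat f\in\mathcal O(\Omega_M)$ with*
$$f(gH)=\lim_{t\searrow0}\hat f\bigl(g\exp(itv)o\bigr)\qquad(g\in G).$$

(ii) *The maximal subsets of $M$ that cannot be separated by continuous CR-functions are the fibers of $M\to Z'$.*

(iii) *If $Z$ is of finite type, every $\hat f$ is a locally uniform limit of global functions on $\Omega_M$.*

*Proof.* Let $\mathcal A$ be the family of all continuous CR-functions on $M$. Take $X_0\subset X$ as in Lemma 6.4, and let $v$ lie in the cone of $X_0$. The hypothesis of (6.2) holds for all $q\in Q$ near $e$. It also holds for $h\in H$. Indeed, $x\mapsto\hat f(xh^{-1})$ extends $f$ to a wedge in $X_0h$, and it agrees there with $\hat f$ by 6.4(ii).

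Since $Q=Q^0H$, we get $XQ=X$, and all $\hat f$ descend to $\Omega_M:=X/Q$. This is (i). Proposition 6.1 gives (iii) and shows that all $\hat f$ are right $J$-invariant.

Passing to boundary values, we obtain $\mathcal A\subset\mathcal C(\mathfrak j)\subset\mathcal C(\mathfrak q)$. Fix $j\in G\cap J$. The space $\mathcal C(\mathfrak j)$ is stable under right translation by $j$. So for $f\in\mathcal A$ the function $g\mapsto f(gj^{-1})$ extends to $X_0$, and hence $f$ extends to $X_0j^{-1}$. By 6.4(ii),
$$f(g)=\lim_{t\searrow0}\hat f\bigl(gj\exp(itv)j^{-1}\bigr)=\lim_{t\searrow0}\hat f\bigl(gj\exp(itv)\bigr)=f(gj).$$
Thus $f$ is constant on the fibers of $M\to Z'$. Different fibers are separated by global functions, which proves (ii). □

For real algebraic groups no assumption on fundamental groups is needed in the following criterion.

**6.6 Corollary.** *Let $L_a$ be a connected linear algebraic group defined over $\mathbb R$, and let the identity component $G_a$ of its real points be non-Hermitian. Let $M$ be a $G_a$-orbit in an algebraic homogeneous space $Z=L_a/Q_a$, and assume that $M$ is minimal as a CR-manifold. Then the following are equivalent.*

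(i) *$M$ is CR-equivalent to a CR-submanifold of some $\mathbb C^m$.*

(ii) *$Z$ is quasi-affine.*

(iii) *$M$ is equivariantly CR-equivalent to a $G_a$-orbit in a finite dimensional rational $L_a$-module.*

*Proof.* A quasi-affine homogeneous space embeds equivariantly in such a module. So (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i).

For (i) $\Rightarrow$ (ii) we first show that the image of $\pi_1(M)$ has finite index in $\pi_1(Z)$. Let $T$ be the largest torus quotient of $L_a$. Then $\pi_1(L_a)\otimes\mathbb Q$ is the rational cocharacter space of $T$, and $\pi_1(G_a)$ spans the part belonging to the anisotropic subtorus. By minimality, the cocharacters coming from $Q_a^0$ span the whole space together with their conjugates. Hence they span it together with the anisotropic part. So $\pi_1(G_a)$ and $\pi_1(Q_a^0)$ generate a subgroup of finite index in $\pi_1(L_a)$, which gives the claim.

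The adapted covering of $Z$ is therefore finite, and hence algebraic. Quasi-affineness depends only on the identity component of the isotropy group [18, §2]. So we may assume that $Z$ is adapted. The common annihilator in $\mathfrak l$ of the components of a CR-embedding is $\mathfrak q$. The proof of 6.5 shows that it contains $\mathfrak j$. Since $J/Q$ is connected, $J=Q$. □

**6.7 Corollary.** *Let $M$ be a simply connected minimal CR-manifold that is homogeneous under a solvable Lie group. Then there is a generic CR-immersion $\mu:M\to\mathbb C^n$ whose fibers are exactly the maximal sets not separated by continuous CR-functions. Every such function is the boundary value of a locally uniform limit of polynomials.*

*Proof.* Take the group $G$ simply connected, so that it embeds in $L$. The isotropy group $H$ is connected. The CR-structure is given by a complex subalgebra $\mathfrak q$ with $\mathfrak q\cap\mathfrak g=\mathfrak h$. The corresponding connected subgroup $Q$ of the simply connected solvable group $L$ is closed, and $L/Q\cong\mathbb C^n$. Apply Theorem 6.5. □

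For the universal covering of the light cone tube, $\mu$ is the covering map, and we recover the descent of CR-functions proved in [12]. At the other extreme, if $\mathbb C[Z]=\mathbb C$, then 6.5 shows that all continuous CR-functions on $M$ are constant. For flag manifolds this is contained in [28], [1].

## 7. Final remarks

**7.1 Example.** Suppose that $\mathfrak g$ has a Hermitian simple quotient. Then $G$ acts on the compact dual $Z$ of the associated bounded symmetric domain, and this domain is an open, hence minimal, orbit. The space $Z$ is algebraic, simply connected and of finite type. Its global functions are constant, while those of the orbit separate points. So Theorems 6.3 and 6.5 hold for all $Z$ *precisely* when $G$ is non-Hermitian. The smooth boundary part of the Lie ball studied in [12] is a counterexample of the same kind.

Steinness of $Z$ does not help. Let $\Delta$ be the unit disc, and let $\mathrm{SU}(1,1)$ act on the complements $\Omega\subset Z$ of the diagonals in $\Delta\times\Delta\subset\mathbb P_1\times\mathbb P_1$. The circle $\{z=0,\,|w|=\frac12\}\subset\Omega$ bounds a disc through $(0,\infty)$ in $Z$. So the function $w$ cannot be approximated by functions holomorphic on $Z$.

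For Stein spaces $Z$ and semisimple groups without compact factors, a failure of the Runge property always comes from the cone.

**7.2 Proposition.** *Let $G$ be semisimple without compact factors, with Hermitian factors allowed, and let $Z$ be Stein. Let $\Omega\subset Z$ be an invariant Stein domain whose preimage $X\subset L$ is connected and satisfies $C(X)=0$. Then $\Omega$ is Runge in $Z$.*

*Proof.* Given a compact set $Y\subset\Omega$, choose a Stein Runge domain $Z_1\Subset Z$ containing it. Repeat the proof of 4.1(c) with $x$ restricted to the preimage of $Z_1$. Non-Hermitian type was used only to show $C(X_\infty)=0$ in the proof of (4.3). Now the $x_n$ can be changed by elements of $Q$ so that a subsequence converges to some $x$, and we may take $X_\infty:=Xx^{-1}$. We obtain a psh function $V$ on $Z_1$ with $Y\subset\{V<\frac12\}\subset\Omega$. This sublevel set is Runge in $Z$. □

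The crown of $G/K$ in $L/K^{\mathbb C}$ is Stein and contains no nonconstant entire curve, compare [6]. Its preimage $X$ is connected and $\sigma$-stable. So $C(X)=-C(X)$ is an ideal, and it vanishes because there are no entire curves. Thus 7.2 contains the Runge theorem of [16].

Three questions remain open here. The approximation in 6.5(iii) takes place on compact subsets of $\Omega_M$, and we do not claim it up to $M$. If $\mathbb C[Z]$ is not finitely generated, we obtain separation but not approximation. For groups with Hermitian quotients we do not determine the non-separable sets in general.
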